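# Short proofs of the atomic decompositions for noncommutative martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Randrianantoanina and Xu proved that the noncommutative martingale Hardy space $h_p^c$, $0<p<2$, admits a decomposition into algebraic atoms. We give a short proof in which each of the two estimates is one application of Hölder's inequality, and we determine the best constants. We also replace their recursive construction of $(p,\infty)$-atoms by a telescoping sum. The same sum gives the decomposition of $h_p^c$ into ordinary atoms for $0<p<1$, which they left open.

## 1. Setting and results

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $(M_n)_{n\ge1}$ be a filtration with weak\* dense union and conditional expectations $E_n$. Throughout,
$$0<p<2,\qquad 1/p=1/2+1/q,\qquad \theta=\min(p,1).$$
Put $d_1x=x_1=E_1x$ and $d_k=E_k-E_{k-1}$ for $k\ge2$. Call $x$ *simple* if it belongs to some $M_m$. For simple $x,x'$ set
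$$\langle x,x'\rangle=x_1^*x_1'+\sum_{k\ge2}E_{k-1}\big((d_kx)^*d_kx'\big),\qquad s(x)=\langle x,x\rangle^{1/2},\qquad \|x\|=\|s(x)\|_p.$$
Write $s_k(x)=s(E_kx)$. The operators $s_k(x)^2$ increase with $k$, and $s_k(x)\in M_{k-1}$ for $k\ge2$.

The space $h=h_p^c(M)$ is the completion of the simple elements under $\|\cdot\|$. The $E_n$ extend to contractions of $h$, with $E_nx\to x$ and $E_1h=L_p(M_1)$. Put $h^0=\ker E_1$.

Let $Y$ be the space of sequences $y_n\in L_2(M)$ with $E_ny_n=0$, and $B$ the space of sequences $b_n\in L_q(M_n)$, for which respectively
$$\|y\|_Y=\Big(\sum_n\|y_n\|_2^2\Big)^{1/2}<\infty,\qquad \|b\|_B=\Big\|\Big(\sum_n|b_n|^2\Big)^{1/2}\Big\|_q<\infty.$$
An *algebraic atom* is a sum $y\cdot b=\sum_ny_nb_n$ with $\|y\|_Y\le1$ and $\|b\|_B\le1$.

The space $h^c_{p,\mathrm{aa}}$ consists of the sums $x=\sum_j\lambda_ja_j$ with $\sum|\lambda_j|^\theta<\infty$, where each $a_j$ is an algebraic atom or lies in the unit ball of $L_p(M_1)$. The infimum of $(\sum|\lambda_j|^\theta)^{1/\theta}$ is denoted by $\|x\|_{\mathrm{aa}}$. All these sums are taken in $h$. They then converge in $L_p(M)$ too; see the end of Section 2.

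### The main theorem

For $\sigma>0$ put
$$K(p,\sigma)=\max_{0\le t\le1}\Big[t^\sigma+\Big(\tfrac2p(1-t^p)\Big)^{\sigma/2}\Big]^{1/\sigma}.$$

**Theorem 1.** *Let $0<p<2$. Then $h^c_{p,\mathrm{aa}}=h_p^c$. Every $x\in h_p^c$ is uniquely the sum of an element of $L_p(M_1)$ and a multiple of an algebraic atom. More precisely, $x=x_1+\lambda a$ for an algebraic atom $a$ and*
$$\lambda=\sqrt{2/p}\;\|x\|^{1-p/2}\big(\|x\|^p-\|x_1\|_p^p\big)^{1/2}\le\sqrt{2/p}\,\|x\|. \tag{1}$$
*Consequently,*
$$\|x_1\|_p+\lambda\le K(p,1)\|x\|,\qquad \|x\|\le\|x\|_{\mathrm{aa}}\le K(p,\theta)\|x\|. \tag{2}$$
*Both upper constants in (2) are best possible, whatever decomposition is used.*

This is Theorem 3.10 of Chen, Randrianantoanina and Xu [3], with one necessary correction. (Numbering and comments refer to the January 2020 arXiv version.) That theorem states (2) with the constants $\sqrt{2/p}$ and $2^{1/\theta-1}\sqrt{2/p}$. Its proof reaches (1) for finite martingales. It then asserts that $t+\sqrt{2/p}\,(b^2-t^2)^{1/2}$ is largest at $t=0$, where in fact the derivative is $1$.

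Since our constants are optimal, Theorem 1 contains each printed inequality for every $p$ for which it is true.

- If $x_1=0$, then (1) gives the printed inequalities for all $p$.
- If $p\le1/2$, then $K(p,1)=\sqrt{2/p}$, because $\sqrt{1-t^p}\le1-t/2$ and $\sqrt{2/p}\ge2$. Also, $K(p,\theta)\le2^{1/\theta-1}K(p,1)$ for all $p$.
- If $1\le p<2$, then $K(p,1)>\sqrt{2/p}$, so the printed constant fails. For example, $K(1,1)=3/2$.

### Ordinary atoms

Let $a\in L_2(M)$ satisfy $E_na=0$ and $a=ae$ for some $n$ and some projection $e\in M_n$. It is a *$(p,2)$-atom* if $\|a\|_2\le\tau(e)^{-1/q}$, and a *$(p,\infty)$-atom* if $\|s(a)\|_\infty\le\tau(e)^{-1/p}$. A $(p,\infty)$-atom is a $(p,2)$-atom. A $(p,2)$-atom is an algebraic atom with one term, in which $b_n=\tau(e)^{-1/q}e$.

**Theorem 2.**

*(a) If $0<p\le1$, every $x\in h^0$ is a sum $\sum\lambda_ja_j$ of multiples of $(p,\infty)$-atoms with $\sum|\lambda_j|^p\le C_p\|x\|^p$. Hence replacing algebraic atoms by $(p,2)$-atoms or $(p,\infty)$-atoms in the definition of $h^c_{p,\mathrm{aa}}$ again gives $h_p^c$, with an equivalent quasi-norm.*

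*(b) If $0<p<2$ and $\rho\ge2$, every $(p,2)$-atom is a sum $\sum\lambda_ja_j$ of multiples of $(p,\infty)$-atoms with*
$$\sum_j|\lambda_j|^p\le3^{p/2}\rho^p\Big(1+\frac2{\rho^{2-p}-1}\Big).$$

Part (b) contains the other principal theorem of [3], Theorem 4.3. That theorem assumes $\rho^{2-p}>4$ and has $\rho^{2-p}-4$ in the denominator.

### Previous work and what is new

Bekjan, Chen, Perrin and Yin [1] obtained the atomic decomposition for $p=1$ by duality. Hong and Mei [6] extended it to $(1,r)$-atoms, $1<r<\infty$. Perrin [10] introduced algebraic atoms and treated $1\le p<2$. The constructive proof for $0<p<2$ is in [3], and it was generalized to Orlicz spaces in [11, 12]. I know of no simpler proof than that of [3].

That proof bounds atoms by using Junge's representation of conditional expectations by column-valued module maps [7], followed by a triangular matrix factorization. It bounds the decomposition by a trace inequality for operator powers taken from [1].

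We keep the weights and the decomposition formula of [3], but need neither of these results. A finite Gram matrix replaces the module maps. Hölder's inequality turns the other estimate into a Riemann sum of real numbers. Beyond basic properties of noncommutative $L_p$-spaces [5], we use only that $t^\alpha$ is operator monotone for $0<\alpha<1$. We also supply the passage from finite martingales to all of $h_p^c$, which [3] omits.

Section 2 is the whole proof of the decomposition theorem, and Section 3 shows that the constants are optimal. Section 4 proves Theorem 2. It uses one truncation per level, where [3] iterates a double truncation over a tree of multi-indices. For $p<1$, part (a) answers the question raised after [3, Theorem 3.10]. I am not aware of an earlier answer.

## 2. Proof of the decomposition in Theorem 1

Conditional expectations are completely positive, so every Gram matrix $G=[\langle x^i,x^j\rangle]$ of simple elements is positive. For two elements $x,x'$, the columns of $G^{1/2}$ and their sum have moduli $s(x)$, $s(x')$ and $s(x+x')$. This gives the familiar fact that $\|\cdot\|^\theta$ and $\|s(\cdot)\|_\infty$ are subadditive.

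### Step 1. Atoms lie in the unit ball

Let $y\in Y$ and $b\in B$ be finite sequences of simple elements. We have $d_k(y_nb_n)=(d_ky_n)b_n$, and this vanishes for $k\le n$. For $k>n$ the factor $b_n$ comes out of $E_{k-1}$. With $G=[\langle y_m,y_n\rangle]$ and $b$ viewed as a column, it follows that $s(y\cdot b)^2=b^*Gb$. Since $\tau\langle y_n,y_n\rangle=\|y_n\|_2^2$, Hölder's inequality for $\mathrm{Tr}\otimes\tau$ gives
$$\|y\cdot b\|=\|G^{1/2}b\|_p\le\|G^{1/2}\|_2\,\|b\|_B=\|y\|_Y\|b\|_B. \tag{3}$$
By density, $y\cdot b$ extends to a bilinear map $Y\times B\to h^0$ satisfying (3). Hence $\|x\|\le\|x\|_{\mathrm{aa}}$. Uniqueness in Theorem 1 follows on applying $E_1$.

### Step 2. Decomposition of a simple element

For $u\in h^0$ let $N(u)=\inf\{\|y\|_Y\|b\|_B:u=y\cdot b\}$, so that $\|u\|\le N(u)$. For $x\in h$ let $t_k=\|E_kx\|$. We claim that
$$N(x-x_1)^2\le\|x\|^{2-p}\sum_{k\ge2}t_k^{p-2}(t_k^2-t_{k-1}^2), \tag{4}$$
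where terms with $t_k=0$ are read as zero. The sum is a lower Riemann sum for
$$\int_{t_1^2}^{\|x\|^2}r^{p/2-1}\,dr=\frac2p\big(\|x\|^p-\|x_1\|_p^p\big). \tag{5}$$

In this step let $x$ be simple. We may assume that all $s_k=s_k(x)$ are invertible. Indeed, replacing $x_1$ by $|x_1|+\varepsilon$ leaves $x-x_1$ unchanged, and we can let $\varepsilon\to0$ in (4).

Put $w_1=0$ and $w_k=s_k^{1-p/2}\in M_{k-1}$ for $k\ge2$. The $w_k^2$ increase, by operator monotonicity. Define
$$b_n=(w_{n+1}^2-w_n^2)^{1/2}\in M_n,\qquad y_n=\sum_{k>n}(d_kx)\,w_k^{-2}b_n.$$
Since $\sum_{n<k}b_n^2=w_k^2$ and martingale differences are orthogonal,
$$y\cdot b=x-x_1,\qquad \|b\|_B=\|x\|^{1-p/2},\qquad \|y\|_Y^2=\sum_{k\ge2}\|(d_kx)w_k^{-1}\|_2^2.$$
As $\|w_k\|_q=t_k^{1-p/2}$, Hölder's inequality gives $t_{k-1}\le\|s_{k-1}w_k^{-1}\|_2\,t_k^{1-p/2}$. Using $E_{k-1}|d_kx|^2=s_k^2-s_{k-1}^2$, we obtain
$$\|(d_kx)w_k^{-1}\|_2^2=\|s_kw_k^{-1}\|_2^2-\|s_{k-1}w_k^{-1}\|_2^2\le t_k^p-t_{k-1}^2t_k^{p-2}.$$
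This proves (4) for simple $x$.

### Step 3. Passage to the completion

We first check that $N^\theta$ is countably subadditive; for $p\ge1$ this convexity property goes back to [10]. Let $y^j\cdot b^j$ be algebraic atoms, and let $\lambda_j\ge0$ with $\sum\lambda_j^\theta\le1$. Put
$$b_n=\Big(\sum_j\lambda_j^{2-\theta}|b_n^j|^2\Big)^{1/2}.$$
Then $\|b\|_B\le1$. For $p\ge1$ this is the triangle inequality in $L_{q/2}$. For $p<1$ it is the $q/2$-triangle inequality, since $(2-p)q/2=p$.

Polar decomposition of a column gives $\lambda_j^{1-\theta/2}b_n^j=c_n^jb_n$, with $c_n^j\in M_n$ and $\sum_j|c_n^j|^2\le1$. Put $y_n=\sum_j\lambda_j^{\theta/2}y_n^jc_n^j$. This is a row times a contractive column, so the series converges in $Y$ and $\|y\|_Y\le1$. Hence $\sum_j\lambda_j\,y^j\cdot b^j=y\cdot b$ is an algebraic atom, as required.

Every $u\in h^0$ is a sum of simple $u^j\in h^0$ with $\sum\|u^j\|^\theta\le\|u\|^\theta+\varepsilon$. Step 2 therefore gives $N(u)\le\sqrt{2/p}\,\|u\|$, and by subadditivity $N$ is continuous on $h^0$. Both sides of (4) are now continuous on $E_mh$, the closure of $M_m$. So (4) holds for $E_mx$ whenever $x\in h$, and then for $x$ on letting $m\to\infty$.

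If the sum in (4) is zero, then $x=x_1$ and we take $a=0$. Otherwise the sum is strictly smaller than (5), because the integrand is strictly decreasing. Then $N(x-x_1)<\lambda$, so $(x-x_1)/\lambda$ is an algebraic atom. This proves (1). The upper bounds in (2) follow with $t=\|x_1\|_p/\|x\|$. ∎

**Convergence in $L_p$.** Hölder's inequality also gives $\|y\cdot b\|_p\le\|y\|_Y\|b\|_B$. By Step 2, the inclusion of the simple elements therefore extends to a bounded map $h\to L_p(M)$.

For $p<1$ this map need not be injective. For the dyadic filtration, $1-2^n1_{[0,2^{-n}]}$ converges in $h$ to an element of $h^0$, but converges in $L_p$ to the constant $1$. Identities must therefore be read in $h$, as they are in the uniqueness argument of [3].

## 3. The constants are optimal

A commutative example suffices. Fix $0<t<1$ and put $\gamma=\frac2p(1-t^p)$. For small $\delta>0$ put
$$\beta=1+\gamma\delta,\qquad D=1-(1-\delta)\beta^{p/2}=t^p\delta+O(\delta^2)>0.$$
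Let $\mathbb P(T=k)=\delta(1-\delta)^{k-2}$ for $k\ge2$, and let $\varepsilon_k$ be independent symmetric signs, independent of $T$. Let $M_k$ be generated by the $\varepsilon_j$ and the events $\{T=j\}$ for $2\le j\le k$. Define
$$x_1=1,\qquad d_kx=(\beta^{k-1}-\beta^{k-2})^{1/2}\,\varepsilon_k1_{\{T\ge k\}}\quad(k\ge2).$$
Then $s(x)^2=\beta^{T-1}$. Summing geometric series shows that $x\in h$ and
$$\|x\|^p=\frac{\delta\beta^{p/2}}D,\qquad \sum_{k\ge2}\|d_kx\|_p^p=\frac{(\gamma\delta)^{p/2}}D.$$

Suppose $x-x_1=y\cdot b$. Put $Z_k=(\sum_n|d_ky_n|^2)^{1/2}$ and $W_k=(\sum_{n<k}|b_n|^2)^{1/2}$. Then $|d_kx|\le Z_kW_k1_{\{T\ge k\}}$ and $\sum\|Z_k\|_2^2=\|y\|_Y^2$. Since $W_k$ is $M_{k-1}$-measurable and $E_{k-1}1_{\{T=k\}}=\delta1_{\{T\ge k\}}$,
$$\delta\sum_{k\ge2}\|W_k1_{\{T\ge k\}}\|_q^q=\|W_T\|_q^q\le\|b\|_B^q.$$
Hölder's inequality now gives
$$\|y\|_Y\|b\|_B\ge\delta^{1/q}\Big(\sum_{k\ge2}\|d_kx\|_p^p\Big)^{1/p}=\sqrt{\gamma/\beta}\;\|x\|.$$
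As $\delta\to0$, we thus have $\|x_1\|_p/\|x\|\to t$ and $\liminf N(x-x_1)/\|x\|\ge\sqrt\gamma$.

Any decomposition $x=x_1+\lambda a$ has $|\lambda|\ge N(x-x_1)$. Moreover, $\|x\|_{\mathrm{aa}}^\theta\ge\|x_1\|_p^\theta+N(x-x_1)^\theta$ by countable subadditivity. Taking the supremum over $t$ proves that both constants are optimal. ∎

## 4. Proof of Theorem 2

We follow the classical stopping-time proof, as in Weisz [13], using Cuculescu's projections [4]. The stopped martingale below comes from a norm-controlled completion, in the spirit of Parrott [9]. The log-determinant estimate was suggested by greedy algorithms and volume arguments in online low-rank approximation [2, 8].

Both rest on one elementary fact. Let $A\ge0$, and let $e$ be a projection such that $eAe$ has an inverse $(eAe)^{-1}$ in $eMe$. Then $A^{1/2}(eAe)^{-1}A^{1/2}$ is a projection, so
$$A(eAe)^{-1}A\le A. \tag{6}$$
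If $A$ is invertible, this says that $(eAe)^{-1}\le A^{-1}$.

**Lemma 3.** *Let $x\in M_m$ with $x_1=0$, and let $t>0$. There are projections $1=e_1\ge e_2\ge\dots\ge e_m$, with $e_k\in M_{k-1}$ for $k\ge2$, and an element $g\in M_m$ with $g_1=0$, such that*
$$(d_kg)e_k=(d_kx)e_k,\qquad s(g)^2\le\tfrac43t^2,\qquad \tau(1-e_m)\le\tau\log_2\big(1+t^{-2}s(x)^2\big).$$
*If $t\ge\|s(x)\|_\infty$, then $g=x$. If $E_nx=0$ and $x=xe$ for a projection $e\in M_n$, then $E_ng=0$ and $g=ge$.*

*Proof.* By scaling, take $t=1$. Put $a_k=s_k(x)^2$ and $v_k=a_k-a_{k-1}$. For $k\ge2$ define
$$f_k=\chi_{(1,\infty)}(e_{k-1}a_ke_{k-1}),\qquad e_k=e_{k-1}-f_k.$$
Then
$$e_{k-1}a_ke_{k-1}=e_ka_ke_k+f_ka_kf_k,\qquad e_ka_ke_k\le e_k,\qquad f_ka_kf_k\ge f_k. \tag{7}$$

*The trace estimate.* For $a\ge0$ and a projection $f$, let
$$\Phi(a,f)=\tau\log(1+a)-\tau\log(1+faf).$$
Its derivative with respect to $a$ in a direction $v\ge0$ is
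$$\tau\Big(v\big[(1+a)^{-1}-(f(1+a)f)^{-1}\big]\Big),$$
which is nonnegative by (6). So $\Phi$ increases with $a$, and (7) gives
$$\Phi(a_k,e_k)=\Phi(a_k,e_{k-1})+\tau\log(1+f_ka_kf_k)\ge\Phi(a_{k-1},e_{k-1})+\tau(f_k)\log2.$$
Summing, we get $\tau(1-e_m)\log2\le\Phi(a_m,e_m)\le\tau\log(1+a_m)$.

*The martingale.* Set $g_1=0$. We choose inductively $d_kg=(d_kx)c_k$ with $c_k\in M_{k-1}$ and $c_ke_k=e_k$, so that
$$s_k(g)^2=\sum_{2\le j\le k}c_j^*v_jc_j\le\tfrac43.$$
Suppose this is done up to $k-1$, and put $A=\frac43-s_{k-1}(g)^2\ge0$. For $j<k$ we have $c_je_k=e_k$, since $e_k\le e_j$. Hence, by (7),
$$e_kAe_k=\tfrac43e_k-e_ka_{k-1}e_k\ge\tfrac13e_k+e_kv_ke_k.$$
We may therefore define $c_k=(e_kAe_k)^{-1}A$. Then $c_ke_k=e_k$ and $c_k=e_kc_k$. By (6),
$$c_k^*v_kc_k\le c_k^*(e_kAe_k)c_k=A(e_kAe_k)^{-1}A\le A.$$
This completes the induction.

If $s(x)\le1$, then all $e_k$ equal $1$, so $g=x$. Finally, suppose $E_nx=0$ and $x=xe$ with $e\in M_n$. Then $d_kg=0$ for $k\le n$. Also $a_k(1-e)=0$, so $1-e\le e_k$ by induction. Hence $(d_kg)(1-e)=(d_kx)(1-e)=0$. ∎

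### Subtracting consecutive levels

Let $x\in M_m$ with $x_1=0$, and let $\rho\ge2$. For $j\in\mathbb Z$, apply Lemma 3 with $t=\rho^j$ to obtain $g^j$ and $e_k^j$. Put
$$\mu_j=\tau\log_2\big(1+\rho^{-2j}s(x)^2\big).$$
Fix $j$ and let $u=g^{j+1}-g^j$. Then
$$\|s(u)\|_\infty\le\tfrac2{\sqrt3}(\rho^{j+1}+\rho^j)\le\sqrt3\,\rho^{j+1}.$$
The projections $\pi_k=1-(e_k^j\wedge e_k^{j+1})$ increase from $\pi_1=0$. They satisfy $d_ku=(d_ku)\pi_k$ and $\tau(\pi_m)\le\mu_j+\mu_{j+1}$. With $P_n=\pi_{n+1}-\pi_n\in M_n$, we get
$$u=\sum_{n<m}(u-E_nu)P_n. \tag{8}$$

The $n$th term is annihilated by $E_n$ and is supported on the right by $P_n$. Moreover,
$$s\big((u-E_nu)P_n\big)^2=P_n\big(s(u)^2-s_n(u)^2\big)P_n\le3\rho^{2j+2}P_n.$$
So this term is $\sqrt3\,\rho^{j+1}\tau(P_n)^{1/p}$ times a $(p,\infty)$-atom. The $p$th powers of these coefficients add up to at most
$$R_j=3^{p/2}\rho^{(j+1)p}(\mu_j+\mu_{j+1}).$$
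By (3) with $b_n=P_n$, every subsum of (8) has $h$-norm at most $R_j^{1/p}$.

### Proof of (a)

Take $\rho=2$. For simple $x$ we have $g^j=x$ for large $j$, and $\|g^j\|\to0$ as $j\to-\infty$. Hence $x=\sum_j(g^{j+1}-g^j)$.

The function $z^p\log_2(1+z^{-2})$ is at most a constant times $\min(z^{p/2},z^{2-p})$. Therefore
$$\sum_{j\in\mathbb Z}2^{jp}\log_2(1+4^{-j}r^2)\le C_p'\,r^p\qquad(r\ge0).$$
Applying this to $s(x)$ and taking the trace gives $\sum_jR_j\le C_p''\|x\|^p$.

A general $x\in h^0$ is a sum of simple $x^i\in h^0$ with $\sum\|x^i\|^p\le2\|x\|^p$. Decompose each $x^i$. The resulting series converges in any order, since $p\le1$ and atoms have norm at most $1$ by (3). The same bound on atoms gives the reverse inequality between the quasi-norms. ∎

### Proof of (b)

First let $a$ be a simple $(p,2)$-atom with projection $e$. Put $x=\tau(e)^{1/p}a$, so that $\|x\|_2^2\le\tau(e)$. Write
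$$x=g^1+\sum_{j\ge1}(g^{j+1}-g^j).$$
By Lemma 3, $g^1$ is $\frac2{\sqrt3}\rho\,\tau(e)^{1/p}$ times a $(p,\infty)$-atom. Since $\log(1+r)\le r$,
$$\mu_j+\mu_{j+1}\le\frac5{4\log2}\,\rho^{-2j}\tau(e)\le2\rho^{-2j}\tau(e).$$
Summing the $R_j$ for $j\ge1$ and dividing by $\tau(e)$, we obtain a decomposition of $a$ with
$$\sum|\lambda_j|^p\le(4/3)^{p/2}\rho^p+\frac{2\cdot3^{p/2}\rho^p}{\rho^{2-p}-1}.$$
This is strictly below the asserted bound.

Simple elements are dense in $\{z\in L_2(M):E_nz=0,\ z=ze\}$. A general $(p,2)$-atom can therefore be written as $a^0+\sum_{i\ge1}\eta_ia^i$, with simple $(p,2)$-atoms $a^i$ and with $\sum|\eta_i|^\theta$ as small as we wish. Decompose each $a^i$. The strict inequality above absorbs the added coefficients.

For $p\le1$, convergence follows as in (a). For $p>1$, the bounds $R_j^{1/p}$ on subsums of (8) decay geometrically in $j\ge1$, uniformly in $i$, and $\sum|\eta_i|<\infty$. So the series again converges unconditionally in $h$, and hence in $L_p(M)$. ∎
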